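\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cb}{\binom{n}{\lfloor n/2\rfloor}}
\DeclareMathOperator{\La}{La}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title{An optimal degree bound on the largest family of subsets avoiding a subposet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La(n,P)$ denote the largest size of a family of subsets of $[n]$ with no weak copy of the poset $P$. Gr\'osz, Methuku and Tompkins proved that $\La(n,P)=O(h\log(|P|/h+2))\cb$ when $P$ has height $h$. No better order is possible in terms of size and height alone.

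We prove a bound in which the size of $P$ does not appear. If every element of $P$ is comparable with at most $\Delta$ elements, then $\La(n,P)=O(\Delta)\cb$ for large $n$. This is best possible, already for height three. We also show that $|P|$ can be replaced by $\Delta$ in the earlier bound, at the price of adding $O(\min\{h,\log^2(2\Delta)\}\log(|P|/\Delta))$ to the coefficient.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and order $2^{[n]}$ by inclusion. A family $\F\subseteq 2^{[n]}$ \emph{contains} a finite poset $P$ if there is an order-preserving injection from $P$ to $\F$; otherwise $\F$ is \emph{$P$-free}. The largest size of a $P$-free family in $2^{[n]}$ is denoted by $\La(n,P)$. The \emph{height} $h(P)$ is the largest size of a chain in $P$. Logarithms are to base $2$, and implied constants are absolute unless stated otherwise.

Sperner \cite{Sp} and Erd\H{o}s \cite{Er} determined $\La(n,P)$ for chains, which gives $\La(n,P)\le(|P|-1)\cb$ for every $P$. The asymptotics are known for trees \cite{Bu}, for most crowns \cite{GLu,Lu} and for many complete multilevel posets \cite{Pa}. In these cases a union of middle levels is asymptotically extremal. Ellis, Ivan and Leader \cite{EIL} showed that this fails in general, and Tompkins \cite{To} showed that it fails for the diamond.

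For arbitrary $P$, the coefficient $|P|-1$ was lowered to $(|P|+h(P))/2-1$ by Burcsi and Nagy \cite{BN}, and then to $O(\sqrt{|P|h(P)})$ by Chen and Li \cite{CL}. The strongest result of this kind is the following.

\begin{theorem}[Gr\'osz, Methuku, Tompkins \cite{GMT}]\label{gmt}
Let $P$ have height $h$. For each fixed $k\ge2$ and all large $n$,
\[
\La(n,P)\le \frac{|P|+(3k-5)2^{k-2}(h-1)-1}{2^{k-1}}\cb .
\]
Consequently $\La(n,P)=O\bigl(h\log(|P|/h+2)\bigr)\cb$.
\end{theorem}

This order is attained by the complete multilevel posets $K_{a,\dots,a}$, which have as many relations as their level sizes allow. For a sparse poset the bound is no smaller, and it tends to infinity with $|P|$.

We measure sparseness by the \emph{degree} $\Delta(P)$, the largest number of elements comparable with one element of $P$, counting that element itself. Thus $h(P)\le\Delta(P)\le|P|$. The degree is a standard parameter in dimension theory \cite{FK,GMNS}, but we know of no published bound on $\La(n,P)$ in terms of it alone. Our main result gives one, in the spirit of the theorem of Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} on Ramsey numbers of graphs of bounded degree.

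\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every poset $P$ and all $n\ge n_0(P)$,
\[
\La(n,P)\le C\,\Delta(P)\cb .
\]
\end{theorem}

In particular, the coefficient is bounded for posets of bounded height whose Hasse diagrams have bounded degree. Our second result takes all three parameters into account.

\begin{theorem}\label{second}
For every $n$ and every poset $P$ of height $h$ and degree $\Delta$,
\[
\La(n,P)=O\left(h\log\Bigl(\frac{\Delta}{h}+2\Bigr)+\min\{h,\log^2(2\Delta)\}\log\frac{|P|}{\Delta}\right)\cb .
\]
\end{theorem}

Taking $h$ in the minimum recovers the order in Theorem \ref{gmt}. The improvement is in the order of magnitude: we do not optimize constants, so for small posets Theorem \ref{gmt} remains numerically better. The next proposition shows that Theorem \ref{main} is sharp at every height from three on. (For height two the coefficient is at most $2+o(1)$ by \cite{Bu}.)

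\begin{proposition}\label{lower}
For all integers $3\le h\le\Delta\le p$ there is a poset $P$ with $h(P)\le h$, $\Delta(P)\le\Delta$ and $|P|\le p$ such that, for large $n$,
\[
\La(n,P)=\Omega\left(h\log\Bigl(\frac{\Delta}{h}+2\Bigr)+\min\{\Delta,\log p\}\right)\cb .
\]
\end{proposition}

Let $\pi(h,\Delta,p)$ be the maximum of $\limsup_n\La(n,P)/\cb$ over the posets satisfying these three restrictions. Comparing the bounds gives the following.

\begin{corollary}
Let $3\le h\le\Delta\le p$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $p\ge2^\Delta$, then $\pi(h,\Delta,p)=\Theta(\Delta)$.
\item If $h\ge\log p\,\log^2\Delta$, then $\pi(h,\Delta,p)=\Theta(h\log(\Delta/h+2))$.
\item For fixed $h$ we have $\pi(h,\Delta,p)=\Theta_h(\min\{\Delta,\log p\})$.
\end{enumerate}
\end{corollary}

In the remaining range we determine $\pi(h,\Delta,p)$ only up to a factor $O(\log^2\Delta)$.

To prove Theorem \ref{main} we map each element $y$ in the upper part of $P$ to a set $F\cup Y(y)$. Here $F$ lies between two members of one fixed chain, and $Y(y)$ is a small \emph{label} that keeps distant elements of $P$ apart. Embeddings of this shape are familiar from poset Ramsey theory; see Axenovich and Walzer \cite{AW}. We show that room for a label of size $b$ costs $O(b)$ in the Lubell function. We then design labels whose total cost along any chain of $P$ is $O(\Delta)$.

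Section \ref{seclayers} collects basic tools and proves Theorem \ref{second}. Section \ref{secblocks} introduces \emph{blocks}, the intervals that make room for labels. Section \ref{seclabels} constructs the labels and proves Theorem \ref{main}. Section \ref{seclower} proves Proposition \ref{lower}.

\section{Layerings and the proof of Theorem \ref{second}}\label{seclayers}

For $x\in P$ let $D(x)=\{z:z\le x\}$ and $U(x)=\{z:z\ge x\}$. The \emph{height} $\hgt(x)$ and the \emph{depth} $\dep(x)$ are the heights of $D(x)$ and $U(x)$. Components are those of the comparability graph. A \emph{layering} is an ordered partition of a poset in which, whenever $x<y$, the part of $x$ comes no later than the part of $y$.

For each non-maximal element, fix an element above it whose depth is smaller by one. Following these choices from $y$ gives a chain of $\dep(y)$ elements that ends at a maximal element $\tp(y)$. Elements with different tops give disjoint chains. Hence, for every up-set $U$ and every $t>0$,
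\begin{equation}\label{tops}
|\{\tp(y):y\in U,\ \dep(y)\ge t\}|\le|U|/t.
\end{equation}
Descending chains and the minimal element $\bt(y)$ are defined dually.

The \emph{Lubell function} $\ell_{[A,B]}(\F)$ is the expected number of members of $\F$ on a uniformly random maximal chain of the interval $[A,B]=\{F:A\subseteq F\subseteq B\}$. We write $\ell_B$ for $\ell_{[\emptyset,B]}$ and $\ell$ for $\ell_{[n]}$. Let $\lambda(P)$ be the supremum of $\ell(\F)$ over all $n$ and all $P$-free $\F\subseteq2^{[n]}$. Then $\La(n,P)\le\lambda(P)\cb$.

The next two lemmas are standard; compare Griggs and Li \cite{GLi} and Lu and Milans \cite{LM}. Part (c) of Lemma \ref{basic} is the Lubell form of Theorem \ref{gmt}.

\begin{lemma}\label{shallow}
If $\ell_F(\F)\le s$ for all $F\in\F$, or if $\ell_{[F,[n]]}(\F)\le s$ for all $F\in\F$, then $\ell(\F)\le s$.
\end{lemma}

\begin{proof}
Condition on the last, respectively the first, member of $\F$ on the random chain.
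\end{proof}

Put $f(h,w)=h\log(w/h+2)$. This function increases in both variables.

\begin{lemma}\label{basic}
\begin{enumerate}[label=(\alph*),nosep]
\item If $P_1,\dots,P_r$ is a layering of $P$, then $\lambda(P)\le\sum_i(\lambda(P_i)+1)$.
\item If $\lambda(Q)\le s$ for every component $Q$ of $P$, then $\lambda(P)\le s+2\log|P|+3$.
\item $\lambda(P)\le6f(h(P),|P|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r=2$. By Lemma \ref{shallow}, the members $F\in\F$ for which $\F\cap[\emptyset,F]$ is $P_1$-free have Lubell function at most $\lambda(P_1)$. Those with no copy of $P_2$ strictly above them have Lubell function at most $\lambda(P_2)+1$. A member of neither kind yields a copy of $P$. So $\lambda(P)\le\lambda(P_1)+\lambda(P_2)+1$, and the general case follows by induction.

(b) Let $k=\lceil\log|P|\rceil$. Outside the lowest $k$ and the highest $k$ levels, every level has at least $\binom{2k}{k}\ge2^k$ sets. So any $|P|$ sets have Lubell function at most $2k+1$. Embed the components one at a time, deleting the sets already used.

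(c) Partition $P$ by height into antichains, of sizes $a_i$. By (a) and (b), $\lambda(P)\le\sum_i(2\log a_i+4)$. Now use concavity.
\end{proof}

We use the Lov\'asz local lemma in the following form \cite{AS}. Consider $m$ events, each determined by some of a collection of independent variables. Suppose that, for each event, its probability and those of the other events sharing a variable with it sum to at most $1/4$. Then with probability at least $2^{-m}$ none of the events occurs. Its use for posets of bounded degree goes back to F\"uredi and Kahn \cite{FK}.

\begin{lemma}\label{sample}
Let $\Delta\ge\max\{\Delta(P),2\}$ and $u\ge1$. There is a set $M\subseteq P$ that meets every $U(y)$ of size at least $u$ and satisfies $|U(y)\cap M|\le30(1+|U(y)|/u)\log\Delta$ for all $y$.
\end{lemma}

\begin{proof}
Put each element in $M$ independently with probability $\min\{1,5\log\Delta/u\}$. For a given $y$ the first requirement fails with probability at most $\Delta^{-5}$. By Chernoff's bound the second fails with probability at most $\Delta^{-30}$. The set $U(y)$ meets $U(y')$ for at most $\Delta^2$ elements $y'$, so the local lemma applies.
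\end{proof}

\begin{lemma}\label{layercost}
Let $Q$ have height at most $h$. Suppose that $Q$ has a layering with at most $\Lambda$ parts, in which each component of each part has at most $\Delta$ elements. Then
$\lambda(Q)=O\bigl(f(h,\Lambda\Delta)+\Lambda\log(2|Q|)\bigr)$.
\end{lemma}

\begin{proof}
Let $\eta=\lceil h/\Lambda\rceil$. Sort the elements $y$ by the sum of $\lceil\hgt(y)/\eta\rceil$ and the index of the part containing $y$. Both summands are monotone, so comparable elements with equal sums agree in both. We get a layering with $O(\Lambda)$ parts, whose components have height at most $\eta$ and size at most $\Delta$. If $\eta=1$, these components are single points. Otherwise $\eta\le2h/\Lambda$, and so $\Lambda f(\eta,\Delta)\le2f(h,\Lambda\Delta)$. Lemma \ref{basic} finishes the proof.
\end{proof}

\begin{lemma}\label{local}
If $P$ has height $h$ and degree $\Delta$, then $\lambda(P)=O\bigl(f(h,\Delta)+\log^2(2\Delta)\log(2|P|)\bigr)$.
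\end{lemma}

\begin{proof}
By Lemma \ref{basic}(b) we may assume $\Delta\ge2$. Suppose that the elements $y$ of a subposet are given nonempty sets $M(y)\subseteq U(y)$, with $M(y)\supseteq M(y')$ whenever $y<y'$. Sorting by decreasing $|M(y)|$ gives a layering. On each component of a part, $M(y)$ is constant. So the component lies below a single element of $P$ and has size at most $\Delta$. We use this construction twice. Put $\Lambda=\log^2(2\Delta)$ and $\tau_0=\Delta/\Lambda$.

Let $Q_0$ consist of the elements of depth less than $\tau_0$. Split it according to the power of two $u$ with $u\le|U(y)|<2u$. On each piece take $M(y)=U(y)\cap M$, with $M$ from Lemma \ref{sample}. This gives a layering of $Q_0$ with $O(\Lambda)$ parts. If $Q_0$ is nonempty, its height $h_0$ satisfies $h_0\le h$ and $\Lambda\le\Delta/h_0$. Hence Lemma \ref{layercost} gives $\lambda(Q_0)=O(f(h,\Delta)+\Lambda\log(2|P|))$.

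For each $\tau=2^j\tau_0\le h$ with $j\ge0$, let $Q_\tau$ consist of the elements with depth in $[\tau,2\tau)$. Take $M(y)=\{\tp(z):z\ge y,\ \dep(z)\ge\tau\}$. By \eqref{tops} there are at most $\Delta/\tau$ parts, so
\[
\lambda(Q_\tau)=O\bigl(f(\tau,\Delta)+(\Delta/\tau)\log(2|P|)\bigr).
\]
These bounds sum to $O(f(h,\Delta)+\Lambda\log(2|P|))$. Apply Lemma \ref{basic}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $\Lambda=\log^2(2\Delta)$. If $h\le\Lambda$, use Lemma \ref{basic}(c) and $f(h,|P|)\le f(h,\Delta)+h\log(|P|/\Delta)$. If $h>\Lambda$, use Lemma \ref{local} and $\Lambda\log(2\Delta)=O(f(\Lambda,\Delta))=O(f(h,\Delta))$.
\end{proof}

\section{Blocks}\label{secblocks}

Throughout this section we fix a family $\F\subseteq2^{[n]}$.

\begin{definition}
Let $b$ be a positive integer. An interval is \emph{$b$-rich} if $\F$ has Lubell function greater than $b$ in some subinterval of it. The interval $[A,B]$ \emph{$b$-supports} a set $Y\subseteq[n]\setminus B$ if $[A\cup Z,B\cup Z]$ is $b$-rich for every $Z\subseteq Y$. It is a \emph{$b$-block} if it $b$-supports at least three quarters of the $b$-element subsets of $[n]\setminus B$.
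\end{definition}

Support is preserved if we shrink $Y$, or if we enlarge the interval while keeping $B$ disjoint from $Y$. We omit $b$ when it is clear. Our aim is to show that a random chain completes a $b$-block after meeting $O(b)$ members of $\F$ on average.

A family $\R$ \emph{shatters} $Y$ if every subset of $Y$ has the form $Z\cap Y$ with $Z\in\R$. Let $\Sh(\R)$ be the family of shattered sets. Shattering was brought to forbidden subposet problems by Lu and Milans \cite{LM}. We need a weighted version of Pajor's form \cite{Paj} of the Sauer--Shelah lemma.

\begin{lemma}\label{pajor}
Every $\R\subseteq2^{[d]}$ satisfies $\ell_{[d]}(\R)\le2\ell_{[d]}(\Sh(\R))$.
\end{lemma}

\begin{proof}
Let $\mu_p$ be the product measure with density $p$, and let $q=\min\{p,1-p\}$. We prove $\mu_p(\R)\le\mu_q(\Sh(\R))$ by induction on $d$, the case $d=0$ being trivial. Let $\R_0,\R_1$ be the sections of $\R$ in the last coordinate, and put $\G_j=\Sh(\R_j)$. The two sections of $\Sh(\R)$ contain $\G_0\cup\G_1$ and $\G_0\cap\G_1$ respectively. Therefore
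\[
\mu_q(\Sh(\R))\ge(1-q)\mu_q(\G_0\cup\G_1)+q\mu_q(\G_0\cap\G_1)\ge(1-p)\mu_q(\G_0)+p\mu_q(\G_1)\ge\mu_p(\R).
\]
The lemma follows from the identity $\ell_{[d]}(\R)=(d+1)\int_0^1\mu_p(\R)\,dp$.
\end{proof}

For $B\subseteq[n]$, let $g^-(B)$ be the proportion of $b$-sets $Y\subseteq B$ that are supported by $[\emptyset,B\setminus Y]$. Let $g^+(B)$ be the proportion of $b$-sets $Y\subseteq[n]\setminus B$ that are supported by $[\emptyset,B]$. We set $g^-(B)=0$ if $|B|<b$, and $g^+(B)=1$ if $|B|>n-b$. Shattering controls $g^-$, and a martingale argument will transfer this to $g^+$.

\begin{lemma}\label{inside}
If $g^-(B)\le7/8$, then $\ell_B(\F)\le34b$.
\end{lemma}

\begin{proof}
Let $\G$ be the down-set of all $Y\subseteq B$ supported by $[\emptyset,B\setminus Y]$, and let $p_i$ be its density on level $i$ of $2^B$. Bollob\'as and Thomason \cite{BT} proved that $p_i^{1/i}$ is non-increasing for every down-set. Hence $\ell_B(\G)\le b\sum_{j\ge0}(7/8)^j=8b$.

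Put $d=|B|$ and $w=\lfloor d/2\rfloor$. Take a random maximal chain $C_0\subset\dots\subset C_d$ of $2^B$, and let
\[
x=\sum_{i=0}^{d-w}\Pr\bigl([C_i,C_{i+w}]\text{ is rich}\bigr).
\]
For $i\le w$ the interval $[C_i,C_{i+w}]$ contains $[C_i,C_w]$. By Lemma \ref{shallow}, applied in $[\emptyset,C_w]$, the expected number of $i\le w$ for which $C_i\in\F$ and $[C_i,C_w]$ is not rich is at most $b$. So on average at most $b+x$ of $C_0,\dots,C_w$ lie in $\F$. By symmetry the same holds for $C_{d-w},\dots,C_d$. Thus $\ell_B(\F)\le2b+2x$.

Now take a random $w$-set $W\subseteq B$, and let $\R_W=\{Z\subseteq B\setminus W:[Z,Z\cup W]\text{ is rich}\}$. If $Y,Z\subseteq B\setminus W$ and $Y'=Z\cap Y$, then $[Z,Z\cup W]\subseteq[Y',(B\setminus Y)\cup Y']$. It follows that $\Sh(\R_W)\subseteq\G$. By Lemma \ref{pajor},
\[
x=\E\,\ell_{B\setminus W}(\R_W)\le2\,\E\,\ell_{B\setminus W}(\G)=2\sum_{i=0}^{d-w}p_i\le16b.\qedhere
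\]
\end{proof}

\begin{lemma}\label{outside}
For every $A\subseteq[n]$, the sets $B\in\F\cap[A,[n]]$ for which $[A,B]$ is not a $b$-block have Lubell function at most $2^{21}b$ in $[A,[n]]$.
\end{lemma}

\begin{proof}
We may assume $A=\emptyset$ and $n\ge b$. By Lemmas \ref{shallow} and \ref{inside}, the members with $g^-\le7/8$ contribute at most $34b$. It remains to treat the sets with $g^->7/8$ and $g^+<3/4$.

Take a random maximal chain $C_0\subset\dots\subset C_n$ and write $g_i^\pm=g^\pm(C_i)$. Since support is preserved when the interval grows, $g_i^+$ is a submartingale, and $1-g_i^-$ is a submartingale in reverse time. A submartingale $M_j$ with values in $[0,1]$ satisfies
$\sum_j\E(M_{j+1}-M_j)^2\le\sum_j(\E M_{j+1}^2-\E M_j^2)\le1$.
Applying this in each residue class modulo $b$ gives
\begin{equation}\label{qv}
\sum_{i=0}^{n-b}\E(g^\pm_{i+b}-g^\pm_i)^2\le b.
\end{equation}

Let $\psi_i=\max\{0,g_i^--g_i^+-1/16\}$ and $S=(\sum_i\E\psi_i^2)^{1/2}$. Note that $\psi_i=0$ for $i<b$ and for $i>n-b$. Let $I_i$ be the indicator of the event that $[\emptyset,C_i]$ supports $C_{i+b}\setminus C_i$. Then $\E(I_i\mid C_i)=g_i^+$ and $\E(I_i\mid C_{i+b})=g^-_{i+b}$. By the Cauchy--Schwarz inequality and \eqref{qv},
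\begin{align*}
\frac{S^2}{16}\le\sum_i\E\bigl[\psi_i^2(g_i^--g_i^+)\bigr]
&=\sum_{i=0}^{n-b}\E\bigl[(\psi_{i+b}^2-\psi_i^2)I_i\bigr]\\
&\le2S\Bigl(\sum_{i=0}^{n-b}\E(\psi_{i+b}-\psi_i)^2\Bigr)^{1/2}\le4S\sqrt b.
\end{align*}
So $S^2\le2^{12}b$. If $C_i$ is one of the remaining sets, then $\psi_i\ge1/16$. These sets therefore contribute at most $2^{20}b$.
\end{proof}

We say that $[A,B]$ \emph{precedes} $[A',B']$ if $B\subseteq A'$. Similarly, a real interval $J$ precedes $J'$ if $\max J\le\min J'$. Blocks are \emph{successive} if each precedes the next. The following lemma realizes a prescribed timetable of blocks along a single chain. The real intervals in it may overlap.

\begin{lemma}\label{timetable}
Let $L$ be a positive integer and let $J_1,\dots,J_\sigma\subseteq[0,L]$ be closed real intervals. Let $N_a,b_a$ be positive integers with $|J_a|\ge N_ab_a$ and $\sum_a4^{-N_a}<1/2$. If $\ell(\F)\ge2^{28}L$, then $\F$ has a chain $F_0\subset\dots\subset F_m$ and, for each $a$, there are $N_a$ successive $b_a$-blocks with endpoints on this chain. Moreover, if $J_a$ precedes $J_{a'}$, then the blocks for $a$ precede those for $a'$.
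\end{lemma}

\begin{proof}
Put $m=2^{27}L$. Choose $F_0\in\F$ to maximize $L^*=\ell_{[F_0,[n]]}(\F)$. By Lemma \ref{shallow}, $L^*\ge2m$. Let $F_0\subset F_1\subset\cdots$ be the members of $\F$ on a random maximal chain of $[F_0,[n]]$. Maximality gives $L^*\le m+L^*\Pr(F_m\text{ exists})$, so $F_m$ exists with probability at least $1/2$.

Inside $2^{27}J_a$ choose $2N_a$ consecutive segments, each with integer endpoints and length $2^{25}b_a$. Say that such a segment $[s,s']$ \emph{fails} if $F_{s'}$ exists and no $[F_s,F_j]$ with $s<j\le s'$ is a $b_a$-block. Given the chain up to $F_s$, this has probability at most $1/16$, by Lemma \ref{outside} and Markov's inequality. So the probability that at least $N_a$ of the segments fail is at most $2^{2N_a}16^{-N_a}=4^{-N_a}$. With positive probability $F_m$ exists and this happens for no $a$. For each $a$, take one block from each of $N_a$ segments that do not fail.
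\end{proof}

\section{Labels and the proof of Theorem \ref{main}}\label{seclabels}

A block supports most sets of a given size, but we must support the labels of all elements of $P$, however many there are. Two lemmas on down-sets will bridge this gap. A \emph{$k$-sample} from a finite set $\Omega$ is the set of values of $k$ independent uniform elements of $\Omega$.

\begin{lemma}\label{potential}
Suppose that a down-set $\G\subseteq2^\Omega$ contains an $8s$-sample with probability at least $1/2$. Then there is a non-increasing function $V:2^\Omega\to[0,\infty)$, vanishing outside $\G$, such that
\begin{enumerate}[label=(\alph*),nosep]
\item $\E[V(Y)-V(Y\cup\{\omega\})]\le1$ for every $Y$, where $\omega\in\Omega$ is uniform;
\item an $s$-sample $Y$ satisfies $V(Y)\ge2s$ with probability at least $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V(Y)=\sum_{i=0}^{8s}\Pr(Y\cup S_i\in\G)$, where $S_i$ is an $i$-sample. The difference in (a) telescopes to at most $1$. We have $V(\emptyset)\ge4s$, and by (a) an $s$-sample lowers $V$ by at most $s$ on average. Markov's inequality gives (b).
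\end{proof}

\begin{lemma}\label{moment}
Suppose that a down-set $\G\subseteq2^\Omega$ contains a $b$-sample with probability at least $1/2$. Let $k\ge1$, $b\ge2k^2$ and $0<\gamma<1$. Then there is $\Omega'\subseteq\Omega$ with $|\Omega'|\ge(1-\gamma)|\Omega|$ such that a $k$-sample $Y$ from $\Omega$ satisfies
\[
\rho:=\Pr(Y\subseteq\Omega',\ Y\notin\G)\le\frac{16k^3}{\gamma b^2}.
\]
\end{lemma}

\begin{proof}
Choose a prime $q$ with $b/(2k)\le q\le b/k$; then $q\ge k$. With probability at least $1/2$, all of $q$ independent $k$-samples lie in $\G$. So $\Pr(Y\notin\G)\le1/q$. Let $\Omega'$ consist of those $\omega$ for which $\omega$ together with a $(k-1)$-sample lies outside $\G$ with probability at most $1/(\gamma q)$. By Markov's inequality $\Omega'$ is large enough.

Fill the array $\{0,\dots,k-1\}\times\mathbb F_q$ with independent uniform elements of $\Omega$. Consider the $q^2$ lines $\{(i,ai+c):0\le i<k\}$ with $a,c\in\mathbb F_q$. Let $Z$ count the lines whose entries form a subset of $\Omega'$ that is not in $\G$. Then $\E Z=q^2\rho$. Each line meets at most $kq$ others, each in one position. Two lines that meet are both counted with probability at most $\rho/(\gamma q)$. Hence $\operatorname{Var}Z\le2kq^2\rho/\gamma$.

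With probability at least $1/2$ the set of all entries lies in $\G$, and then $Z=0$. Chebyshev's inequality now gives $\rho\le4k/(\gamma q^2)$, which is enough.
\end{proof}

For the rest of the section fix $P$. Let $\Delta\ge\Delta(P)$ be a power of $4$ exceeding a suitable absolute constant, and put $\theta=\Delta^{0.95}$. Call $x\in P$ \emph{heavy} if $|D(x)|>\theta$. Call it \emph{light} if $|U(x)|\le\theta$ and $\hgt(x)\ge\dep(x)$. The elements that are heavy or light (or both) form an up-set $P^+$. Every element outside $P^+$ is heavy or light in the dual poset, so by symmetry it will suffice to embed $P^+$.

Most of the label of $y$ will be indexed by the set
\[
X(y)=\{\bt(x):x\le y,\ x\text{ light}\},
\]
which grows with $y$. If $x\le y$ is light, then $\hgt(x)\ge\dep(y)$. So the descending chain from $x$ to $\bt(x)$ has an element of height exactly $\dep(y)$. Hence $|X(y)|$ is at most the number of elements of $D(y)$ of height $\dep(y)$. The elements of a chain have distinct depths, and therefore
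\begin{equation}\label{chainsum}
|X(y_1)|+\dots+|X(y_s)|\le|D(y_s)|\le\Delta\qquad\text{whenever }y_1<\dots<y_s.
\end{equation}
This inequality is the source of the linear bound. The next lemma turns it into a timetable.

\begin{lemma}\label{stages}
The poset $P^+$ can be partitioned into $\sigma=O(\log^4\Delta)$ \emph{stages}, and each stage into \emph{groups}, so that the following holds. Each stage has positive integers $t,b,N$ and a real interval $J\subseteq[0,O(\Delta)]$ with these properties.
\begin{enumerate}[label=(\alph*),nosep]
\item We have $b\ge\sqrt\Delta$, $tb\ge\Delta/\log^3\Delta$, $N\ge t$ and $|J|\ge Nb$. The sum of $2^{-N}$ over all stages is $O(1)$.
\item Each group $g$ lies below one element of $P$, and $X_g=\bigcup_{y\in g}X(y)$ has size at most $b$.
\item For every $x\in P$, the set $U(x)$ meets at most $|U(x)|/t$ groups of the stage.
\item The stage has height at most $t$, or else $t=b=\sqrt\Delta$.
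\item Let $y,y'$ lie in different stages, with intervals $J,J'$. If $y<y'$, then $J$ precedes $J'$. If $X(y)=X(y')$, then one of $J,J'$ precedes the other.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $P^+$ of depth at least $\sqrt\Delta$ form one stage, with $t=b=N=\sqrt\Delta$ and $J=[0,\Delta]$. Group them by their tops. Then (c) is \eqref{tops}. A light element below a member of this stage has height at least $\sqrt\Delta$, so (b) follows from the dual of \eqref{tops}.

Let $Q$ be the rest of $P^+$. Put $\kappa_i=2^{1-i}\Delta$ and $\delta_i=4\Delta/i^2$. For $y\in Q$ let $i(y)$ be the largest integer $i\le1+\frac12\log\Delta$ with $|X(y)|\le\kappa_i$. Then $i(y)\ge1$ and $\sqrt\Delta\le\kappa_{i(y)}\le2|X(y)|+\sqrt\Delta$. Let $T(y)$ be the largest sum of the weights $\kappa_{i(z)}$ over a chain of $Q$ ending at $y$. Since $Q$ has height less than $\sqrt\Delta$, inequality \eqref{chainsum} gives $T(y)\le3\Delta$. So $Q$ is partitioned into the sets
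\[
S_{i,j}=\{y\in Q:i(y)=i,\ (j-1)\delta_i<T(y)\le j\delta_i\},\qquad1\le j\le i^2 .
\]
Along a chain of $S_{i,j}$ the function $T$ grows by at least $\kappa_i$ at each step. So $S_{i,j}$ has height at most $\delta_i/\kappa_i+1$.

Compute depths and tops inside the poset $S_{i,j}$. For each power of two $t$ not exceeding its height, let the elements with depth in $[t,2t)$ form a stage, grouped by their tops. Give this stage the parameters
\[
b=\kappa_i+\lfloor\Delta/(i^3t)\rfloor,\qquad N=t+i .
\]
There are at most $3i$ values of $t$, and so at most $3i^3$ stages for each $i$. This gives the bounds on $\sigma$ and on $\sum2^{-N}$. The bounds on $b$ and $tb$, and property (d), are immediate. The top $m$ of a group $g$ lies in $S_{i,j}$, so $|X_g|\le|X(m)|\le\kappa_i$, which gives (b). Property (c) is \eqref{tops} for the up-set $U(x)\cap S_{i,j}$.

It remains to choose the intervals. Summing over the stages of $S_{i,j}$ gives
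\[
\sum Nb\le\sum_t\Bigl(t\kappa_i+i\kappa_i+\frac{\Delta}{i^3}+\frac{\Delta}{i^2t}\Bigr)\le2(\delta_i+\kappa_i)+3i^2\kappa_i+\frac{5\Delta}{i^2}\le c\,\delta_i
\]
for an absolute constant $c$. Put $o_i=2\sum_{l\ge i}\delta_l=O(\Delta)$. Give these stages consecutive intervals of lengths $Nb$, in order of decreasing $t$, inside
\[
\bigl[\Delta+c(o_i+(j-1)\delta_i),\ \Delta+c(o_i+j\delta_i)\bigr].
\]
Property (e) is clear when one of the elements is outside $Q$, and when $i(y)=i(y')$. Otherwise $X(y)\ne X(y')$, and we need only consider $y<y'$ with $y\in S_{i,j}$, $y'\in S_{i',j'}$ and $i'<i$. Then $o_{i'}-o_i\ge\delta_i+\delta_{i'}$, and so
\[
o_i+j\delta_i\le o_i+T(y)+\delta_i\le o_{i'}+T(y')-\delta_{i'}\le o_{i'}+(j'-1)\delta_{i'}.\qedhere
\]
\end{proof}

\begin{lemma}\label{embed}
There is an absolute constant $C_0$ such that the following holds for large $n$. Let $\F\subseteq2^{[n]}$ consist of sets whose sizes are within $n^{2/3}$ of $n/2$, and suppose $\ell(\F)\ge C_0\Delta$. Then $\F$ contains a copy of $P^+$ lying strictly above some member of $\F$.
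\end{lemma}

\begin{proof}
Let $r=200$, and let $K\ge r+4$ be a large absolute integer constant. The letters $t,b,N,J$ always refer to the stage under discussion.

Apply Lemma \ref{timetable} to the intervals $24K^2J$, asking in each stage for $3KN$ successive $8Kb$-blocks. By Lemma \ref{stages}(a), its hypotheses hold if $K$ and then $C_0$ are large enough. Let $F_0\subset\dots\subset F_m$ be the resulting chain, and put $\Omega=[n]\setminus F_m$.

For a stage $\Sigma$, let $\G_\Sigma$ be the down-set of all $Y\subseteq\Omega$ that are $8Kb$-supported by at least $KN$ of its blocks. We have $|\Omega|\ge n/3$ and $|F_m\setminus F_0|\le2n^{2/3}$. So each block supports an $8Kb$-sample from $\Omega$ with probability at least $3/4-o(1)$ as $n\to\infty$. By Markov's inequality the sample lies in $\G_\Sigma$ with probability at least $5/8-o(1)$. Let $V_\Sigma$ be the function given by Lemma \ref{potential} with $s=Kb$.

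\medskip\noindent\emph{Step 1: labels for heavy elements.}
Put $k=\lfloor\Delta^{0.06}\rfloor$. By the dual of Lemma \ref{sample} there is $R\subseteq P$ that meets $D(y)$ for every heavy $y$ and satisfies $|D(y)\cap R|\le k$ for all $y$. For a group $g$ let $R_g=R\cap\bigcup_{y\in g}D(y)$. By Lemma \ref{stages}(b), $|R_g|\le k$. We claim that there is an injection $\varphi:R\to\Omega$ such that
\begin{equation}\label{start}
V_\Sigma(\varphi(R_g))\ge2Kb\qquad\text{for every stage $\Sigma$ and every group $g$ of $\Sigma$.}
\end{equation}

Apply Lemma \ref{moment} with $\gamma=1/(2k\sigma)$ to each of the down-sets $\{Y:V_\Sigma(Y)\ge2Kb\}$. Let $\Omega^*$ be the intersection of the resulting sets $\Omega'$. A $k$-sample from $\Omega$ lies in $\Omega^*$ with probability at least $1/2$. Choose the values $\varphi(z)$ independently and uniformly from $\Omega^*$. Then a given group violates \eqref{start} with probability at most $64k^4\sigma/b^2$.

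By Lemma \ref{stages}(c), each $z$ lies in $R_g$ for at most $\Delta/t$ groups of a stage. So each sum in the local lemma is at most
\[
k\sum_\Sigma\frac{\Delta}{t}\cdot\frac{64k^4\sigma}{b^2}\le\frac{64k^5\sigma^2\log^3\Delta}{\sqrt\Delta}\le\frac14 .
\]
Thus \eqref{start} holds with probability at least $2^{-|P|}$. Since $\varphi$ is injective with probability $1-o(1)$, the claim follows. Fix such a $\varphi$.

\medskip\noindent\emph{Step 2: labels for light elements.}
Give each minimal element $v$ of $P$ its own $r$ \emph{candidates}, all independent and uniform in $\Omega$. Reveal the candidates in a fixed order. Each group $g$, in a stage $\Sigma$, maintains a set $Y_g$, which starts as $\varphi(R_g)$. When a candidate $\omega$ of some $v\in X_g$ is revealed, $g$ \emph{accepts} it if
\[
V_\Sigma(Y_g)-V_\Sigma(Y_g\cup\{\omega\})\le\beta:=b\Delta^{-0.01},
\]
and then adds it to $Y_g$. Otherwise $g$ \emph{rejects} it. We avoid two kinds of events.

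For a group $g$, let $E_g$ be the event that $V_\Sigma(Y_g)=0$ at the end. There are at most $rb$ steps involving $g$. The decrease $d$ of $V_\Sigma(Y_g)$ in one step lies in $[0,\beta]$ and has conditional mean at most $1$. So $e^{d/\beta}$ has conditional mean at most $1+2/\beta\le e^{2/\beta}$. By \eqref{start} and Markov's inequality,
\[
\Pr(E_g)\le\exp\bigl((2rb-2Kb)/\beta\bigr)\le\exp(-\Delta^{0.01})\le\Delta^{-6}.
\]

For a light element $x$, let $E_x$ be the event that each candidate of $\bt(x)$ is rejected by some group meeting $U(x)$. Given the past, a group rejects a candidate with probability at most $1/\beta$. So the conditional probability that some group meeting $U(x)$ rejects it is at most
\[
\sum_\Sigma\frac{\theta}{t}\cdot\frac{\Delta^{0.01}}{b}\le\sigma\Delta^{-0.04}\log^3\Delta\le\Delta^{-0.03}.
\]
Hence $\Pr(E_x)\le\Delta^{-0.03r}=\Delta^{-6}$.

The decisions of $g$ depend only on the candidates of the at most $\Delta$ elements of $X_g$. Each $v$ lies in at most $\Delta$ sets $X_g$. Each event involves at most $\Delta$ groups, and each group is involved in at most $\Delta+1$ events. So an event shares variables with at most $2\Delta^4$ events. By the local lemma, none of the events occurs with probability at least $2^{-2|P|}$. For large $n$ we can also require that the candidates are distinct and avoid $\varphi(R)$.

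Fix such an outcome. For each light $x$, let $\omega(x)$ be a candidate of $\bt(x)$ accepted by all groups meeting $U(x)$. Define the label of $y\in P^+$ by
\[
Y(y)=\varphi(D(y)\cap R)\cup\{\omega(x):x\le y,\ x\text{ light}\}.
\]
Labels grow with $y$, and $Y(y)$ determines $X(y)$. Every label is nonempty, so elements with the same label lie above a common element of $P$. There are therefore at most $\Delta$ of them. If $y$ lies in a group $g$ of $\Sigma$, then $Y(y)\subseteq Y_g$. Hence $Y(y)\in\G_\Sigma$ and $|Y(y)|\le(r+1)b$.

\medskip\noindent\emph{Step 3: the embedding.}
We first give each stage a layering with at most $KN$ parts, such that each part has degree at most $2\sqrt\Delta$ and comparable elements of a part have equal labels. If the stage has height at most $t$, use antichains. Otherwise $t=b=\sqrt\Delta$, and we sort the elements by
\[
|Y(y)|+\left\lfloor\frac{|D(y)|-|U(y)|}{\sqrt\Delta}\right\rfloor ,
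\]
which takes at most $(r+4)\sqrt\Delta\le KN$ values. Both summands are monotone. So if $y<y'$ lie in one part, then $Y(y)=Y(y')$, and both $U(y)\setminus U(y')$ and $D(y')\setminus D(y)$ have fewer than $\sqrt\Delta$ elements. Taking $y'$ maximal in the part shows that $U(y)$ contains at most $\sqrt\Delta$ elements of the part. The dual argument applies to $D(y)$, and the degree bound follows.

A \emph{cell} consists of the elements of one part that have a given label. It has size at most $\Delta$ and degree at most $2\sqrt\Delta$. By Lemma \ref{local} its value of $\lambda$ is $O(\sqrt\Delta)$, which is at most $8Kb-1$ for large $K$.

Consider a cell with label $Y$ in the $j$th part of a stage. Among the blocks of this stage that support $Y$, let $[A,B]$ be the $j$th. It exists because $Y\in\G_\Sigma$. The interval $[A\cup Y,B\cup Y]$ is $8Kb$-rich, and deleting one set lowers a Lubell function by at most $1$. So we can embed the cell in
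\[
\F\cap[A\cup Y,B\cup Y]\setminus\{A\cup Y\}.
\]
Do this for every cell. All the images properly contain $F_0$.

To check the order, let $y<y'$ lie in different cells. As $Y(y)\subseteq Y(y')$, it suffices to show that the block of $y$ precedes that of $y'$. For different stages this follows from Lemma \ref{stages}(e). Within one stage, $y$ lies in an earlier part than $y'$, and every block supporting $Y(y')$ also supports $Y(y)$. So the block of $y$ again comes first.

Finally, the image of $y$ meets $\Omega$ exactly in $Y(y)$, so cells with different labels have disjoint images. If two cells have the same label, then the block of one precedes the block of the other, by construction or by Lemma \ref{stages}(e). Their images are disjoint because we omitted the bottom of each interval. So the map is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may take $\Delta=O(\Delta(P))$. Let $|\F|\ge(2C_0\Delta+1)\cb$, with $n$ large. Delete the sets whose sizes differ from $n/2$ by more than $n^{2/3}$. There are only $o\bigl(\cb\bigr)$ such sets, so afterwards $\ell(\F)\ge2C_0\Delta$.

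Consider the members of $\F$ that have no copy of $P^+$ in $\F$ strictly above them. By Lemma \ref{embed}, they have Lubell function less than $C_0\Delta$. Passing to complements and to the dual poset, the same is true of the members with no copy of $P\setminus P^+$ strictly below them. So some member of $\F$ has both copies. Since $P^+$ is an up-set, the two copies together form a copy of $P$.
\end{proof}

\section{Proof of Proposition \ref{lower}}\label{seclower}

The second term of the lower bound comes from a counting argument: few posets of height three fit into a small number of levels.

\begin{lemma}\label{three}
For every $k\ge1$ there is a poset of height $3$, degree at most $14k$ and size at most $2^{13k}$ that is not contained in $k+1$ consecutive levels of any Boolean lattice.
\end{lemma}

\begin{proof}
Let $q=2k+1$ and $m=2^{10k}$. Take permutations $\alpha_1,\dots,\alpha_q$ of $\mathbb Z_m$ with $\alpha_1(i)=i+1$. Form a poset with minimal elements $i^-$, maximal elements $i^+$ and middle elements $(i,a)$, where $i\in\mathbb Z_m$ and $a\in[q]$. Its order is generated by
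\[
i^-,\ \alpha_a(i)^-\ <\ (i,a)\ <\ i^+,\ \alpha_a(i)^+ .
\]
Its degree is at most $4q+2\le14k$, and its size is $(q+2)m\le2^{13k}$.

Suppose that $\varphi$ embeds this poset in $k+1$ consecutive levels. Put $A_i=\varphi(i^-)$ and $Z_i=\varphi(i^+)\setminus A_i$. Then $|Z_i|\le k$, and after renaming the ground set we may assume $\bigcup_iZ_i\subseteq[km]$. Record the sets $Z_i$ and their subsets
\[
S_{i,a}=\varphi(i,a)\setminus A_i,\qquad S'_{i,a}=\varphi(\alpha_a^{-1}(i),a)\setminus A_i .
\]
There are at most $\bigl((km+1)4^q\bigr)^{km}$ possible records.

Since $\varphi$ is injective, $\alpha_a(i)=j$ holds if and only if $A_i\triangle A_j=S_{i,a}\triangle S'_{j,a}$. Taking $a=1$, we see that the record determines each $A_i\triangle A_{i+1}$, and hence each $A_i\triangle A_j$. It therefore determines all the permutations.

The number of choices of permutations is $(m!)^{2k}\ge(m/e)^{2km}$. Our choice of $m$ gives $(m/e)^2>(km+1)4^q$. So some choice admits no embedding.
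\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
It suffices to attain each of the two terms separately. For fixed $s$, the middle $s$ levels contain $(s-o(1))\cb$ sets.

Let $a=\lfloor\Delta/h\rfloor$. The poset $K_{a,\dots,a}$ with $h$ levels has at most $\Delta$ elements. Every copy of it spans at least $h$ levels, and also at least $(h-2)\log a+1$ levels \cite[proof of Proposition 5]{GMT}. As $h\ge3$, this gives the first term.

For the second term, apply Lemma \ref{three} with $k=\lfloor\min\{\Delta/14,(\log p)/13\}\rfloor$. If this number is $0$, the second term is bounded and the first term already covers it.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{AW} M. Axenovich and S. Walzer, Boolean lattices: Ramsey properties and embeddings, \emph{Order} 34 (2017); arXiv:1512.05565.
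\bibitem{BT} B. Bollob\'as and A. Thomason, Threshold functions, \emph{Combinatorica} 7 (1987), 35--38.
\bibitem{Bu} B. Bukh, Set families with a forbidden subposet, \emph{Electron. J. Combin.} 16 (2009), R142.
\bibitem{BN} P. Burcsi and D. T. Nagy, The method of double chains for largest families with excluded subposets, \emph{Electron. J. Graph Theory Appl.} 1 (2013), 40--49.
\bibitem{CL} H.-B. Chen and W.-T. Li, A note on the largest size of families of sets with a forbidden poset, \emph{Order} 31 (2014), 137--142.
\bibitem{CRST} V. Chv\'atal, V. R\"odl, E. Szemer\'edi and W. T. Trotter, The Ramsey number of a graph with bounded maximum degree, \emph{J. Combin. Theory Ser. B} 34 (1983), 239--243.
\bibitem{EIL} D. Ellis, M.-R. Ivan and I. Leader, Tur\'an densities for daisies and hypercubes, arXiv:2401.16289.
\bibitem{Er} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.
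\bibitem{FK} Z. F\"uredi and J. Kahn, On the dimensions of ordered sets of bounded degree, \emph{Order} 3 (1986), 15--20.
\bibitem{GLi} J. R. Griggs and W.-T. Li, Poset-free families and Lubell-boundedness, arXiv:1208.4241.
\bibitem{GLu} J. R. Griggs and L. Lu, On families of subsets with a forbidden subposet, \emph{Combin. Probab. Comput.} 18 (2009); arXiv:0807.3702.
\bibitem{GMNS} C. Groenland, R. Montgomery, R. Nenadov and L. Sauermann, Poset dimension and maximum comparability degree, arXiv:2609.17344.
\bibitem{GMT} D. Gr\'osz, A. Methuku and C. Tompkins, An improvement of the general bound on the largest family of subsets avoiding a subposet, \emph{Order} 34 (2017); arXiv:1408.5783.
\bibitem{Lu} L. Lu, On crown-free families of subsets, arXiv:1206.6258.
\bibitem{LM} L. Lu and K. G. Milans, Set families with forbidden subposets, \emph{J. Combin. Theory Ser. A} 136 (2015); arXiv:1408.0646.
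\bibitem{Paj} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Hermann, Paris, 1985.
\bibitem{Pa} B. Patk\'os, Induced and non-induced forbidden subposet problems, arXiv:1408.0899.
\bibitem{Sp} E. Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, \emph{Math. Z.} 27 (1928), 544--548.
\bibitem{To} C. Tompkins, An improved lower bound for diamond-free families, arXiv:2607.09497.
\end{thebibliography}

\end{document}
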